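# Simple kernels for packing and hitting tournament triangles and induced paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessy, Bougeret, Thilikos and Wiederrecht used rainbow matchings to obtain kernels with $k^{1+O(1)/\sqrt{\log k}}$ vertices for Triangle Packing and Feedback Vertex Set in tournaments, and with $(243+\varepsilon)k$ vertices for Induced $P_3$-Packing and Cluster Vertex Deletion. We give short proofs of all four results, with better bounds. For tournaments, a greedy marking rule leaves $O(k\log k)$ vertices, and its analysis uses no external result. For induced paths, Menger's theorem gives $30k$ vertices.

## 1. Introduction

The input is a tournament or a graph with vertex set $V$, together with an integer $k\ge1$. An *obstruction* is a set of three vertices that induces a directed triangle (in a tournament) or a path $P_3$ (in a graph). For $A\subseteq V$, define:

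- $\nu(A)$, the maximum number of disjoint obstructions contained in $A$;
- $\tau(A)$, the minimum size of a set meeting every obstruction contained in $A$.

Deciding whether $\nu(V)\ge k$ is *Triangle Packing in Tournaments* or *Induced $P_3$-Packing*. Deciding whether $\tau(V)\le k$ is *Feedback Vertex Set in Tournaments* or *Cluster Vertex Deletion* (also called Induced 2-Path Hitting Set).

### Previous results

Abu-Khzam's reductions for 3-Hitting Set and 3-Set Packing [1] give quadratic bounds. Fomin, Le, Lokshtanov, Saurabh, Thomassé and Zehavi [5] obtained kernels with $O(k^{3/2})$ vertices for the tournament problems and $O(k^{5/3})$ vertices for the graph problems.

Bessy, Bougeret, Thilikos and Wiederrecht [3, Theorems 2–5] showed how to compute equivalent induced subinstances, with the same $k$, of the following sizes.

- For both tournament problems and every $1<\delta\le2$, at most $6534\,c(\delta)k^\delta$ vertices, where
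$$c(\delta)=\max\left\{\frac{20}{2^\delta-2},\ \Big(\frac{21}{\delta}\Big)^{1/(\delta-1)}\right\}.$$
Optimizing $\delta$ gives $k^{1+O(1)/\sqrt{\log k}}$.
- For both graph problems and every $\varepsilon>0$, at most $(243+\varepsilon)k$ vertices.

To my knowledge, these are the best previous bounds, and no simpler proof of them has appeared; see [8] for a recent account of the packing problems. Two later results are related but do not imply them. The linear kernels of [6] for the hitting problems are $(1+\varepsilon)$-approximate. The randomized near-linear kernel of Sheng and Xiao [10] for $d$-Hitting Set re-encodes its input as a general set system.

### What is new

**Theorem.** A deterministic polynomial-time algorithm computes a set $A\subseteq V$ such that
$$\nu(A)\ge k\iff\nu(V)\ge k,\qquad \tau(A)\le k\iff\tau(V)\le k,$$
and

- **(a)** $|A|\le 11k\log_2k+36k$ if the input is a tournament;
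- **(b)** $|A|\le 30k$ if the input is a graph.

This implies all four results of [3], including their constants. For (b) this is immediate. For (a), put $\eta=\delta-1\in(0,1]$. Convexity gives $2^\delta-2\le2\eta$, so $c(\delta)\ge10/\eta$. Also $\eta\log_2k\le k^\eta$. Hence
$$11k\log_2k+36k\ \le\ 47k^\delta/\eta\ \le\ 5\,c(\delta)k^\delta .$$

All four proofs in [3] rest on the algorithmic independent-transversal theorem of Graf and Haxell [7]. The tournament proofs also need bucket decompositions, recursively defined interval demands, intersection and union lemmas for those demands, and analytic estimates for merging buckets. We use none of these. Our proof of (a) consists of one exchange lemma and two counting arguments. Our proof of (b) uses only Menger's theorem.

**Credit for ideas.** Starting from a maximal packing is standard. Reserving private vertices and exchanging them for their owners is the idea of crown reductions [4]. The proof of (b) keeps the outline of [3]: shrink a set $W$ until it supplies private vertices for everything outside it, and control the process by a weighted count. The new point there is a classification of vertices that replaces the rainbow matching problem by a flow problem. The packing argument in (a) is similar in spirit to the $O(m\log m)$ bound on the number of houses used by Pareto optimal matchings of $m$ applicants [2], although we do not use that result.

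### The common first step

Greedily compute a maximal family of disjoint obstructions. If it has more than $k$ members, output the union $A$ of $k+1$ of them. Then $|A|\le6k$, and $\nu$ and $\tau$ exceed $k$ on both $A$ and $V$, so we are done.

Otherwise let $C$ be the union of the family. From now on,
$$|C|\le3k\quad\text{and}\quad C\text{ meets every obstruction.}$$
We will find a small set $A\supseteq C$ with $\nu(A)=\nu(V)$ and $\tau(A)=\tau(V)$. In both equalities, the inequality $\le$ is trivial.

## 2. Tournaments: proof of (a)

Here "triangle" means directed triangle. The set $W_0=V\setminus C$ contains no triangle, so it is linearly ordered by $u<v\iff u\to v$. Let $r$ be the least integer with $(3/2)^r>6k$.

> **Algorithm.** Perform $r$ rounds. In each round, every $c\in C$ in turn marks its smallest unmarked out-neighbour in $W_0$ and its largest unmarked in-neighbour in $W_0$, skipping either if it does not exist. Output the set $A$ consisting of $C$ and all marked vertices.

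The size bound is immediate:
$$|A|\le3k(2r+1)\le 3k\big(2\log_{3/2}(6k)+3\big)\le11k\log_2k+36k .$$

For $1\le i\le r$, let $L_i$ be the set of vertices marked in round $i$. Let $W_i$ be the set of vertices of $W_0$ still unmarked after round $i$. Thus $W_{i-1}$ is the disjoint union of $L_i$ and $W_i$, and $A=V\setminus W_r$.

For a triangle $\Delta$, let $L_i(\Delta)$ be the set of vertices marked in round $i$ by members of $\Delta\cap C$. Each vertex is marked at most once, so disjoint triangles have disjoint sets $L_i(\Delta)$.

**Lemma 1.** For every triangle $\Delta$ and every round $i$, the set $(\Delta\setminus W_i)\cup L_i(\Delta)$ contains a triangle $\Delta_i$.

*Proof.* Write $c^+$ and $c^-$ for the out-neighbour and in-neighbour marked by $c$ in round $i$. Every $w\in W_i$ was available throughout that round. Therefore:

- if $c\to w$, then $c^+$ exists and $c^+<w$;
- if $w\to c$, then $c^-$ exists and $w<c^-$.

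If $\Delta$ misses $W_i$, take $\Delta_i=\Delta$. Otherwise $\Delta$ has one or two vertices in $C$.

*One vertex in $C$.* Write $\Delta$ as $c\to u\to v\to c$ with $u,v\in W_0$. Put $u'=c^+$ if $u\in W_i$, and $u'=u$ otherwise. Put $v'=c^-$ if $v\in W_i$, and $v'=v$ otherwise. Then $u'\le u<v\le v'$, so we can take $c\to u'\to v'\to c$.

*Two vertices in $C$.* Write $\Delta$ as $c\to w\to d\to c$ with $w\in W_i$. Then $c^+<w<d^-$. If $c^+\to d$, take $c\to c^+\to d\to c$. Otherwise take $d\to c^+\to d^-\to d$. ∎

Note that $\Delta_i$ misses $W_i$. In particular, $\Delta_i\subseteq A$.

**Packing.** Define the *depth* of a triangle as the number of sets among $W_1\supseteq\dots\supseteq W_r$ that it meets. Among all maximum families of disjoint triangles in $V$, choose one, $\mathcal P$, of least total depth. Let $X$ be its vertex set, and put $x_i=|X\cap W_i|$.

Suppose that $\Delta\in\mathcal P$ meets $W_i$, where $1\le i\le r$. Then $\Delta_i$ has smaller depth than $\Delta$. By the choice of $\mathcal P$, the triangle $\Delta_i$ must meet another member of $\mathcal P$, and it can do so only in $L_i(\Delta)$.

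The sets $L_i(\Delta)$ for $\Delta\in\mathcal P$ are disjoint. It follows that at most $|X\cap L_i|$ members of $\mathcal P$ meet $W_i$. Each has at most two vertices outside $C$, so
$$x_i\le2|X\cap L_i|=2(x_{i-1}-x_i),\qquad\text{that is,}\qquad x_i\le\tfrac23x_{i-1}.$$
Since $x_0\le2|\mathcal P|\le2|C|\le6k$, we get $x_r\le(2/3)^r\cdot6k<1$. Thus $X\subseteq A$, and $\nu(A)=\nu(V)$.

**Hitting.** Now let $X\subseteq A$ be a minimum set meeting all triangles in $A$, and again put $x_i=|X\cap W_i|$. We have $|X|\le|C|\le3k$. Some round $i$ satisfies
$$|X\cap L_i|\le x_i .$$
Otherwise $x_{i-1}\ge2x_i+1$ for every $i$, which gives $x_0\ge2^r-1\ge6k$, a contradiction.

For this $i$, let
$$Y=(X\setminus W_i)\ \cup\ \{c\in C: c\text{ marked a vertex of }X\text{ in round }i\}.$$
Then $|Y|\le|X|-x_i+|X\cap L_i|\le|X|$.

Let $\Delta$ be any triangle in $V$. Since $X$ meets $\Delta_i$, it meets $\Delta\setminus W_i$ or $L_i(\Delta)$. In either case $Y$ meets $\Delta$. Hence $\tau(A)=\tau(V)$, which proves (a). ∎

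## 3. Induced paths: proof of (b)

We use the following standard form of Menger's theorem [9, Chapter 9].

> Given a digraph with specified sources and sinks, one can find in polynomial time a family of node-disjoint source–sink paths and a set $S$, consisting of exactly one node from each of these paths, that meets every source–sink path.

### Types

We maintain a set $W$ that starts as $V\setminus C$ and only shrinks. It contains no induced $P_3$, so the components of the graph induced by $W$ are cliques. We call them *clusters*.

Each vertex $v\notin W$ has a *type*, a family of disjoint nonempty *parts*, a *demand* $d(v)$ and a *weight*. They depend on its neighbourhood $N(v)$ as follows.

| Type | $N(v)\cap W$ | Parts of $v$ | $d(v)$ | Weight |
|---|---|---|---|---|
| 0 | is empty | none | 0 | 1 |
| 1 | is a cluster $K$ | $K$ | 1 | 2 |
| 2 | is a nonempty proper subset of a cluster $K$ | $K\cap N(v)$ and $K\setminus N(v)$ | 2 | 6 |
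| 3 | meets at least two clusters | $K\cap N(v)$ for each cluster $K$ it meets | 2 | 10 |

Every $v\notin W$ has at least $d(v)$ parts. A vertex of type 2 or 3 forms an induced $P_3$ with any two vertices taken from two different parts of it.

If $W$ is replaced by $W\setminus Z$, the new clusters are the nonempty sets $K\setminus Z$. The table therefore gives two facts about this replacement.

- **(F1)** No type increases. The type of $v$ decreases if fewer than $d(v)$ of its parts meet $W\setminus Z$.
- **(F2)** Each $z\in Z$ receives type 0 or 1. It receives type 0 if its whole cluster lies in $Z$.

**Lemma 2.** Given $W$, one can find in polynomial time disjoint sets $R_v\subseteq W$, for $v\notin W$, and a set $Z\subseteq\bigcup_vR_v$, such that for every $v\notin W$:

1. $R_v$ consists of at most $d(v)$ vertices, taken from distinct parts of $v$;
2. if $|R_v\setminus Z|<d(v)$, then fewer than $d(v)$ parts of $v$ meet $W\setminus Z$.

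*Proof.* Build a digraph whose sinks are the vertices of $W$. For each $v\notin W$, add a gadget consisting of $d(v)$ sources and one node for each part of $v$. Add arcs from each source to each part node in its gadget, and from each part node to the vertices of that part.

Apply Menger's theorem. Let $R_v$ be the set of ends of the chosen paths that start in the gadget of $v$, and let $Z=S\cap W$. The paths are disjoint, so the sets $R_v$ are disjoint and satisfy item 1.

Since $S$ consists of one node from each chosen path, we have $Z\subseteq\bigcup_vR_v$, and the gadget of $v$ contains exactly $|R_v\setminus Z|$ nodes of $S$. Suppose this number is less than $d(v)$. Then some source of the gadget is outside $S$. Consequently every part of $v$ that meets $W\setminus Z$ has its node in $S$. There are fewer than $d(v)$ such nodes, which proves item 2. ∎

> **Algorithm.** Apply Lemma 2. If $Z\ne\emptyset$, replace $W$ by $W\setminus Z$ and repeat. When $Z=\emptyset$, output
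> $$A=\bigcup_{v\notin W}\big(\{v\}\cup R_v\big).$$

There are at most $|V|+1$ iterations. In the last one, item 2 forces $|R_v|=d(v)$ for every $v\notin W$.

### Size

The total weight of the vertices outside $W$ is initially at most $10|C|\le30k$. We show that it never increases.

When $Z$ leaves $W$, charge the weight of each $z\in Z$ to the vertex $v$ with $z\in R_v$. A charged vertex $v$ has $|R_v\setminus Z|<d(v)$, so its type decreases by item 2 and (F1).

- If $v$ had type 2 or 3, its weight falls by at least 4. It is charged for at most two vertices, each of weight at most 2 by (F2).
- If $v$ had type 1, with part $K$, its weight falls by 1. It is charged for one vertex $z\in K$. Item 2 gives $K\subseteq Z$, so $z$ has weight 1 by (F2).

By (F1), the weights of uncharged vertices do not increase. So the total stays at most $30k$. Every $v\notin W$ has weight at least $1+d(v)$, and hence $|A|\le30k$.

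### Equivalence

Use the final $W$ and the final sets $R_v$. For an obstruction $\Delta$, put
$$\Delta^*=\bigcup_{v\in\Delta\setminus W}\big(\{v\}\cup R_v\big)\ \subseteq A .$$

**Lemma 3.** The set $\Delta^*$ contains an obstruction.

*Proof.* If $\Delta$ misses $W$, then $\Delta\subseteq\Delta^*$. If $\Delta$ contains a vertex $v$ of type 2 or 3, then $\{v\}\cup R_v$ is an obstruction.

This also covers the case $|\Delta\cap W|=2$. Indeed, the third vertex is then adjacent either to exactly one of two vertices in the same cluster, or to two vertices in different clusters. So it has type 2 or 3.

Since $\Delta\not\subseteq W$, the only remaining case is $\Delta=\{u,v,w\}$, where $w$ lies in a cluster $K$ and $u,v\notin W$ have type at most 1. One of $u,v$, say $v$, is adjacent to $w$. Thus $R_v=\{w'\}$ with $w'\in K$. Each of $u,v$ is adjacent to all or none of $K$, so $\{u,v,w'\}$ is an obstruction too. ∎

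The sets $\{v\}\cup R_v$ are pairwise disjoint, so disjoint obstructions have disjoint sets $\Delta^*$. Lemma 3 then gives $\nu(A)=\nu(V)$.

Finally, suppose $X$ meets every obstruction in $A$. Let $Y$ be the set of vertices $v\notin W$ for which $X$ meets $\{v\}\cup R_v$. Then $|Y|\le|X|$. For every obstruction $\Delta$ in $V$, the set $X$ meets $\Delta^*$ by Lemma 3, and so $Y$ meets $\Delta$. Hence $\tau(A)=\tau(V)$, which proves (b). ∎

**Remark.** We do not settle the question, asked in [3, 5], of whether the two tournament problems have kernels with $O(k)$ vertices. Part (a) reduces the gap from a factor $2^{O(\sqrt{\log k})}$ to a factor $O(\log k)$.
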